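\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\et}{\quad\mbox{and}\quad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\baselineskip=14.5pt

\title[A short proof of a small value estimate]
{A short proof of the small value estimate\\ of Nguyen and Roy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J85; Secondary 11J81}

\begin{abstract}
Nguyen and Roy proved that a point of $\bC\times\bC^*$ is algebraic
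when there is a sequence of integer polynomials, of controlled degree
and norm, which are small enough at many translates of that point by
multiples of a rational point.  We give a short self-contained proof
based on two determinants.  It also yields the optimal exponent in the
whole range of the parameters, which answers a question of these authors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $(\xi,\eta)\in\bC\times\bC^*$, and let $r,s$ be non-zero rational
numbers with $s\neq\pm1$.  This paper is about polynomials with integer
coefficients which are small at a long initial segment of the sequence
\[
 \gamma_i=(\xi+ir,\,\eta s^i)\qquad(i=0,1,2,\dots).
\]
Writing $\|P\|$ for the maximum of the absolute values of the
coefficients of a polynomial $P$, we prove the following.

\begin{thm}
\label{thm:main}
Let $\sigma,\beta,\nu$ be real numbers with
\begin{equation}
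\label{eq:param}
 1\le\sigma<2,\qquad \beta\ge\sigma+1,\qquad \nu>2+\beta-\sigma.
\end{equation}
Assume that for every large integer $D$ some non-zero
$P_D\in\bZ[X_1,X_2]$ satisfies
\begin{equation}
\label{eq:hyp}
 \deg P_D\le D,\qquad \|P_D\|\le e^{D^\beta},\qquad
 |P_D(\gamma_i)|\le e^{-D^\nu}\quad(0\le i<4\lfloor D^\sigma\rfloor).
\end{equation}
Then both $\xi$ and $\eta$ are algebraic, and all the values
$P_D(\gamma_i)$ in \eqref{eq:hyp} are zero once $D$ is large enough.
\end{thm}

This contains the main theorem of Nguyen and Roy
\cite[Theorem 1.1]{NR}, which refined a result of Nguyen's thesis
\cite{Ng} and is modelled on an estimate of Roy for derivatives
\cite{Roy}.  They assume $\beta>\sigma+1$ and, when $\sigma<3/2$, they
need the stronger condition
\[
 \nu>2+\beta-\sigma+\frac{(\sigma-1)(3-2\sigma)}{2+\beta-2\sigma}.
\]
They ask whether the last term can be dropped, and Theorem
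\ref{thm:main} shows that it can.  As they observe in \cite[\S1]{NR},
the box principle provides polynomials satisfying \eqref{eq:hyp} at any
point $(\xi,\eta)$ when $\nu<2+\beta-\sigma$.  So the lower bound on
$\nu$ in \eqref{eq:param} cannot be decreased.

The proof in \cite{NR} has two parts.  The first produces a Galois orbit
$Z$ of algebraic points which is collectively close to the points
$\gamma_i$.  It depends on the theory of heights of Chow forms relative
to convex bodies \cite{LR} and on the multiplicity estimate for the
resultant from \cite{Roy}.  The second part copes with the possibility
that this closeness is shared among many points of $Z$, lying near
different $\gamma_i$.  It does so by a dyadic selection of a translate
of $Z$, a descent to an auxiliary degree, and a separation into two
cases.  The extra term above comes from there.

Our main observation is that such sharing does not occur.  Many
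translates of $Z$ lie on the intersection of two curves of degree $D$,
so they impose independent conditions on forms of degree $2D$.  This
gives a non-zero determinant, which would be too small if the points of
$Z$ other than the closest one contributed significantly (Proposition
\ref{prop:single}).  Thus we get one good algebraic approximation to
$(\xi,\eta)$ for each $D$, and it only remains to compare those of ranks
$D$ and $D+1$, as in the proof of Gel'fond's criterion \cite{Ge}.  This
replaces the second part of \cite{NR}.  For the first part, we estimate
one explicit determinant by multilinearity.  No result of
\cite{LR,NR,Roy} is used.

Several ideas are borrowed.  The plan of constructing $Z$ is that of
\cite{Roy,NR}.  Proposition \ref{prop:PQ} and the choice of the form $R$
in Proposition \ref{prop:u} follow arguments of \cite{NR}, and
Proposition \ref{prop:lagrange} is a crude interpolation estimate of
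Mahler's type \cite{Ma67}.  The determinant of Lemma \ref{lemma:bezout}
is a classical multiple of the resultant, and its use in Proposition
\ref{prop:orbit} is a quantitative form of the idea in \cite[\S5]{Roy}.
Finally, the row operations in Proposition \ref{prop:single} come from
Mahler's proof of root separation \cite{Ma64} (see \cite{EMT} for
separation bounds in several variables), and the argument is an instance
of Laurent's method of interpolation determinants \cite{La}.

\section{Notation and preliminary remarks}
\label{sec:not}

The hypotheses of Theorem \ref{thm:main} are in force throughout, and
$D$ is a sufficiently large integer.  The constants implied by $O$,
$\ll$ and $\gg$ depend only on $\xi,\eta,r,s,\sigma,\beta,\nu$.  We put
\[
 T=\lfloor D^\sigma\rfloor,\qquad Y=D^\beta,\qquad U=D^\nu,\qquad
 \delta=\nu-(2+\beta-\sigma)>0.
\]
Let $L$ be the largest integer for which $M:=\binom{L+2}{2}$ is at most
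$T$, and let $\Gamma=\{\gamma_0,\dots,\gamma_{M-1}\}$.  By
\eqref{eq:param}, we have
\begin{equation}
\label{eq:sizes}
 1\le L<D\le T\le 2M,\qquad DT\le Y,\qquad MU\gg D^\delta D^2Y.
\end{equation}

A \emph{form} is a homogeneous polynomial in $\uX=(X_0,X_1,X_2)$, and
$\bC[\uX]_n$ is the space of forms of degree $n$.  The \emph{length}
$\cL(F)$ of a polynomial $F$ is the sum of the absolute values of its
coefficients.  Vectors $\uw\in\bC^3$ are measured by the maximum norm
$\|\uw\|$.  We identify $\alpha=(x,y)\in\bC^2$ with
$(1:x:y)\in\bP^2(\bC)$ and call such points \emph{affine}.  For them, we
write $|\alpha|=\max\{|x|,|y|\}$, $\|\alpha\|=\max\{1,|\alpha|\}$ and
$F(\alpha)=F(1,x,y)$.  By the mean value inequality, each
$F\in\bC[\uX]_n$ satisfies
\begin{equation}
\label{eq:lip}
 |F(\alpha)-F(\alpha')|\le
 n\,\cL(F)\max\{\|\alpha\|,\|\alpha'\|\}^n\,|\alpha-\alpha'|
 \qquad(\alpha,\alpha'\in\bC^2).
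\end{equation}
We define
\[
 \tau(x,y)=(x+r,sy)\et \Phi F=F(X_0,X_1+rX_0,sX_2),
\]
so that $\tau\gamma_i=\gamma_{i+1}$ and
$\Phi^jF(\alpha)=F(\tau^j\alpha)$.  For $0\le j\le 4T$ and
$F\in\bC[\uX]_D$, we clearly have
\[
 \|\gamma_j\|\le e^{O(T)},\quad
 |\tau^{\pm j}\alpha-\tau^{\pm j}\alpha'|\le e^{O(T)}|\alpha-\alpha'|,\quad
 \cL(\Phi^jF)\le e^{O(Y)}\cL(F).
\]

\begin{definition}
A form $F$ of degree at most $3D$ is \emph{small} if
\[
 \cL(F)\le e^{O(Y)}\et \max_{\gamma\in\Gamma}|F(\gamma)|\le e^{-U+O(Y)}.
\]
\end{definition}

Strictly speaking, this is a property of a family of forms, with implied
constants that are uniform over the family and in $D$.  It is preserved
under multiplication by a monomial, as long as the degree stays at most
$3D$.  It is also preserved under linear combinations of at most $D^2$
forms of the same degree with coefficients of absolute value at most
$e^{O(Y)}$.

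\begin{prop}
\label{prop:PQ}
There are forms $P,Q$ of degree $D$, coprime in $\bC[\uX]$, such that
$\Phi^jP$ and $\Phi^jQ$ are small and have integer coefficients for
$0\le j<2T$.
\end{prop}

\begin{proof}
Let $m$ be the least common denominator of $r$ and $s$.  Write
$P_D=X_2^kP^*$ with $X_2\nmid P^*$, and define $P\in\bZ[\uX]_D$ by
\[
 P(1,X_1,X_2)=m^{3DT}X_1^{D-\deg P^*}P^*(X_1,X_2).
\]
Neither $X_0$ nor $X_2$ divides $P$.  For $0\le j\le 3T$, the form
$\Phi^jP$ has integer coefficients, and it is small because
$|P(\gamma_i)|\le e^{O(DT)}|P_D(\gamma_i)|$ for $0\le i<4T$.

No irreducible factor $f$ of $P$ divides all of
$\Phi P,\dots,\Phi^DP$.  Otherwise $f,\Phi^{-1}f,\dots,\Phi^{-D}f$ would
be $D+1$ irreducible factors of $P$.  Two of them would be proportional,
so that $\Phi^nf=\lambda f$ for some $n\ge1$ and $\lambda\in\bC^*$.  With
$f(1,X_1,X_2)=\sum_bf_b(X_1)X_2^b$, this reads
$s^{nb}f_b(X_1+nr)=\lambda f_b(X_1)$.  The leading coefficients show that
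$\lambda=s^{nb}$ whenever $f_b\neq0$.  So only one $f_b$ is non-zero, and
it is periodic, hence constant.  Then $f$ is a multiple of $X_0$ or of
$X_2$, which is impossible.

Thus, for each of the at most $D$ irreducible factors $f$ of $P$, the sum
$Q=\sum_{j=1}^Dt^j\Phi^jP$ reduces to a non-zero polynomial in $t$ over
the domain $\bC[\uX]/(f)$, with at most $D$ roots.  Some
$t\in\{1,\dots,D^2+1\}$ therefore makes $Q$ coprime to $P$.  As
$D\le T$, this form $Q$ has the required properties.
\end{proof}

We fix such a pair $P,Q$ and denote by $W$ its set of common zeros in
$\bP^2(\bC)$.  This set is finite and stable under the automorphisms of
$\bC$, so its points are algebraic.

\section{Interpolation estimates}
\label{sec:interp}

We first bound the Lagrange polynomials attached to $\Gamma$, and then
draw two consequences.

\begin{prop}
\label{prop:lagrange}
There is a basis $E_0,\dots,E_{M-1}$ of\/ $\bC[\uX]_L$ such that
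$\cL(E_i)\le e^{O(Y)}$, $E_i(\gamma_i)=1$, and $E_i$ vanishes at the
other points of\/ $\Gamma$.
\end{prop}

\begin{proof}
Since $\dim\bC[\uX]_L=M$, it is enough to show that each
$F\in\bC[\uX]_L$ has $\cL(F)\le e^{O(Y)}\epsilon$, where
$\epsilon=\max_{\gamma\in\Gamma}|F(\gamma)|$.  Write
\[
 F(1,X_1,X_2)=\sum_{a+b\le L}c_{a,b}\Big(\frac{X_2}{\eta}\Big)^b
 \prod_{k=1}^a\Big(1+\frac{X_1-\xi}{kr}\Big).
\]
Then $\cL(F)\le e^{O(L)}\max|c_{a,b}|$ and
$F(\gamma_i)=\sum c_{a,b}\binom{i+a}{a}s^{bi}$, whence
\[
 g(z):=\sum_{i\ge0}F(\gamma_i)z^i
 =\sum_{a+b\le L}\frac{c_{a,b}}{(1-s^bz)^{a+1}}=\frac{A(z)}{B(z)},
\]
where $B(z)=\prod_{b=0}^L(1-s^bz)^{L-b+1}$ and $\deg A<\deg B=M$.  The
polynomial $A=Bg$ involves only the first $M$ coefficients of $g$, so
$\cL(A)\le M\epsilon\,\cL(B)\le e^{O(LM)}\epsilon$.

As $|s|\neq1$, there is a constant $\rho\in(0,1)$ for which the discs
$|1-s^bz|\le\rho$ $(b\ge0)$ are pairwise disjoint.  On the boundary of
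such a disc with $b\le L$, we have $|z|\le e^{O(L)}$ and
$|B(z)|\ge\rho^M$, so $|g(z)|\le e^{O(LM)}\epsilon$.  Now $c_{a,b}$ is a
coefficient of the polar part of $g$ in the variable $1-s^bz$, and
Cauchy's inequality gives $|c_{a,b}|\le e^{O(LM)}\epsilon$.  We conclude
since $LM\le DT\le Y$.
\end{proof}

Put $N=\dim\bC[\uX]_{3D}=O(D^2)$.  For $N$ forms of degree $3D$, we
denote by $\det(F_1,\dots,F_N)$ their determinant in the basis of
monomials.  Its absolute value is at most $\cL(F_1)\cdots\cL(F_N)$.

\begin{prop}
\label{prop:det}
If $F_1,\dots,F_N\in\bC[\uX]_{3D}$ are small, then
\[
 |\det(F_1,\dots,F_N)|\le e^{-MU+O(D^2Y)}.
\]
\end{prop}

\begin{proof}
Write $F_k=F_k'+F_k''$ with
$F_k''=X_0^{3D-L}\sum_{i<M}F_k(\gamma_i)E_i$.  Then
$\cL(F_k')\le e^{O(Y)}$ and $\cL(F_k'')\le e^{-U+O(Y)}$.  Moreover, the
$F_k'$ lie in the space of forms of degree $3D$ vanishing on $\Gamma$,
which has dimension $N-M$.  So, when we expand the determinant into $2^N$
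terms by multilinearity, each non-zero term involves at least $M$ of the
$F_k''$.
\end{proof}

For an affine point $\alpha$, let
$\dist(\alpha,\Gamma)=\min_{\gamma\in\Gamma}|\alpha-\gamma|$.  For the
other points of $\bP^2(\bC)$, let $\dist(\alpha,\Gamma)=\infty$.  We
measure the closeness of $\alpha$ to $\Gamma$ by the number
$u(\alpha)\in[0,U]$ given by
\[
 e^{-u(\alpha)}=\max\big\{e^{-U},\,\min\{1,\dist(\alpha,\Gamma)\}\big\}.
\]
If $u(\alpha)>0$, then $\alpha$ is affine and we can fix an index
$t(\alpha)$ with
\begin{equation}
\label{eq:t}
 0\le t(\alpha)<M\et|\alpha-\gamma_{t(\alpha)}|\le e^{-u(\alpha)}.
\end{equation}

\begin{prop}
\label{prop:u}
Let $\uw=(w_0,w_1,w_2)$ be a representative of norm $1$ of a point
$\alpha\in\bP^2(\bC)$.
\begin{itemize}
\item[(i)] Every small form $F$ of degree $D$ has
 $|F(\uw)|\le e^{-u(\alpha)+O(Y)}$.
\item[(ii)] Some small form $R$ of degree $D$ has
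 $|R(\uw)|\ge e^{-u(\alpha)}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) This is clear if $u(\alpha)=0$.  Otherwise
$|F(\uw)|\le|F(\alpha)|$, and we use \eqref{eq:lip}, \eqref{eq:t} and
$u(\alpha)\le U$.

(ii) Choose $k$ with $|w_k|=1$.  If $u(\alpha)=U$, take
$R=e^{-U}X_k^D$.  Otherwise
$e^{-u(\alpha)}=\min\{1,\dist(\alpha,\Gamma)\}$.  In the expansion of
$X_k^L$ in the basis $(E_i)$, the coefficient of $E_i$ has absolute value
at most $\|\gamma_i\|^L\le e^{O(Y)}$.  Evaluating at $\uw$, we find an
index $i$ with $|E_i(\uw)|\ge e^{-O(Y)}$.  Write $\gamma_i=(x,y)$, and
let $\Lambda$ be whichever of $X_1-xX_0$ and $X_2-yX_0$ has the larger
absolute value at $\uw$.  Then
\[
 1=\|\uw\|\le|\Lambda(\uw)|+|w_0|\,\|\gamma_i\|.
\]
So either $|\Lambda(\uw)|\ge1/2$, or $|w_0|\ge e^{-O(T)}$ and
$|\Lambda(\uw)|=|w_0|\,|\alpha-\gamma_i|$.  In both cases
$|\Lambda(\uw)|\ge e^{-u(\alpha)-O(T)}$.  The form
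$X_k^{D-L-1}\Lambda E_i$ vanishes on $\Gamma$ and has length at most
$e^{O(Y)}$.  Its product by $e^{CY}$, for a large constant $C$, is a
suitable $R$.
\end{proof}

\section{Preliminaries on heights}
\label{sec:height}

For a place $v$ of a number field $K\subset\bC$, let $|\ |_v$ extend the
usual or a $p$-adic absolute value of $\bQ$, let $\|\ \|_v$ be the
associated maximum norm, and put $n_v=[K_v:\bQ_v]/[K:\bQ]$.  The $n_v$
with $v\mid\infty$ have sum $1$.  The absolute logarithmic height of a
point $\alpha$ with representative $\uw\in K^3$ is
$h(\alpha)=\sum_vn_v\log\|\uw\|_v\ge0$.  We denote by $d(\alpha)$ the
number of conjugates of $\alpha$ over $\bQ$.  For affine algebraic points,
the basic properties of heights \cite[Chapter 3]{Wa} give
\begin{equation}
\label{eq:htau}
 d(\tau^j\alpha)=d(\alpha),\qquad h(\tau^j\alpha)\le h(\alpha)+O(|j|)
 \qquad(j\in\bZ),
\end{equation}
and Liouville's inequality, applied to a non-zero coordinate of
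$\alpha-\alpha'$, gives
\begin{equation}
\label{eq:liouville}
 \log|\alpha-\alpha'|\ge-d(\alpha)d(\alpha')\big(h(\alpha)+h(\alpha')+1\big)
 \qquad(\alpha\neq\alpha').
\end{equation}
We also need the following standard variant of that inequality.

\begin{lemma}
\label{lemma:liouville}
Let $\{\alpha_1,\dots,\alpha_n\}$ be a Galois stable set of $n$ algebraic
points of\/ $\bP^2(\bC)$, with representatives $\uw_1,\dots,\uw_n$.  Let
$G$ be a polynomial with integer coefficients in $n$ triples of
variables, homogeneous of degree $k$ in each triple, and either symmetric
or alternating in the triples.  If $G(\uw_1,\dots,\uw_n)\neq0$, then
\[
 \log\frac{|G(\uw_1,\dots,\uw_n)|}{\|\uw_1\|^k\cdots\|\uw_n\|^k}
 \ge-k\sum_{j=1}^nh(\alpha_j).
\]
\end{lemma}

\begin{proof}
We may assume that the first non-zero coordinate of each $\uw_j$ is $1$.
The $\uw_j$ then have coordinates in a number field $K$, and each
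embedding of $K$ into $\bC$ permutes them.  Let $\theta$ be the left hand
side, and $\theta_v$ its analog at a place $v$ of $K$.  We have
$\theta_v=\theta$ for $v\mid\infty$ and $\theta_v\le0$ otherwise.  By the
product formula, $-k\sum_jh(\alpha_j)=\sum_vn_v\theta_v\le\theta$.
\end{proof}

The next lemma is a version of B\'ezout's theorem for the set $W$.

\begin{lemma}
\label{lemma:bezout}
\textup{(i)} The set $W$ has at most $D^2$ points, and a form of degree
$2D$ can take any prescribed values at representatives of these points.

\textup{(ii)} There are forms $F_1,\dots,F_{N-D^2}$ of degree $3D$, each
a monomial times $P$ or $Q$, and monomials $\mu_1,\dots,\mu_{D^2}$ of
degree $2D$, such that
\[
 \Delta(R):=\det(F_1,\dots,F_{N-D^2},R\mu_1,\dots,R\mu_{D^2})
 =c\prod_{j=1}^{D^2}R(\uw_j)
\]
for all $R\in\bC[\uX]_D$.  Here $c\in\bC^*$, the $\uw_j$ are
representatives of norm $1$ of points $\omega_j\in W$, conjugate points
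occur equally often in the list $(\omega_j)$, and
\begin{equation}
\label{eq:c}
 \log|c|\ge D\sum_{j=1}^{D^2}h(\omega_j)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_n$ be the part of degree $n$ of $A=\bC[\uX]/(P,Q)$.  The solutions
of $FP+GQ=0$ are the pairs $(F,G)=(JQ,-JP)$.  So, for $n\ge2D$,
\[
 \dim A_n=\binom{n+2}{2}-2\binom{n-D+2}{2}+\binom{n-2D+2}{2}=D^2.
\]
Choose a linear form $\ell$ with no zero on $W$.  Then $P$ and $Q$ remain
coprime modulo $\ell$.  If $\ell H=FP+GQ$, it follows that
$(F,G)\equiv(JQ,-JP)$ modulo $\ell$ for some $J$, and so $H\in(P,Q)$.
Thus multiplication by $\ell$ maps $A_n$ injectively to $A_{n+1}$, and
bijectively when $n\ge2D$.  The algebra $B=A/(\ell-1)A$ is the direct
limit of these maps, so $A_n\to B$ is bijective for $n\ge2D$.

Now $B$ is the coordinate ring of the scheme $P=Q=0$ in the affine plane
$\ell=1$.  It is a product of local algebras $B_\omega$, one for each
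$\omega\in W$, and (i) follows.  Also, multiplication by $R$ on $B$ has
determinant $\prod_\omega R(\omega)^{\dim B_\omega}$, where each $\omega$
is represented in the plane $\ell=1$.  Choose the $F_k$ to form a basis
of the part of degree $3D$ of $(P,Q)$, and the $\mu_k$ to give a basis of
$A_{2D}$.  Then $\Delta(R)$ is a non-zero constant times the determinant
of the multiplication $R\colon A_{2D}\to A_{3D}$.  This proves the
factorization.  We scale each $\uw_j$ to have norm $1$ and one coordinate
equal to $1$.

As a polynomial in the coefficients of $R$, the determinant $\Delta$ has
integer coefficients.  So $c$ and the coordinates of the $\uw_j$ lie in a
number field $K$.  By unique factorization, each embedding of $K$ into
$\bC$ permutes the list $(\omega_j)$ and preserves the quantity
$|c|\prod_j\|\uw_j\|^D$.  Thus $c_v:=|c|_v\prod_j\|\uw_j\|_v^D$ equals
$|c|$ when $v\mid\infty$.  For finite $v$, Gauss' lemma shows that $c_v$
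is the largest $v$-adic absolute value of a coefficient of $\Delta$, so
$c_v\le1$.  By the product formula,
$D\sum_jh(\omega_j)=\sum_vn_v\log c_v\le\log|c|$.
\end{proof}

\begin{cor}
\label{cor:jensen}
For any $R_1,\dots,R_{D^2}\in\bC[\uX]_D$, there is a combination
$R=\sum_kz_kR_k$ with all $|z_k|=1$ such that
$|\Delta(R)|\ge|c|\prod_j|R_j(\uw_j)|$.
\end{cor}

\begin{proof}
We may assume that no $R_j(\uw_j)$ is zero.  By Jensen's formula in the
variable $z_j$, the mean of $\log|\sum_kz_kR_k(\uw_j)|$ over the torus
$|z_1|=\dots=|z_{D^2}|=1$ is at least $\log|R_j(\uw_j)|$.  Sum over $j$,
and take a point of the torus where $|\Delta(R)|$ is maximal.
\end{proof}

\section{Construction of algebraic approximations}
\label{sec:cons}

We define the \emph{weight} of an algebraic point $\alpha$ by
\[
 V_D(\alpha)=d(\alpha)\big(Y+Dh(\alpha)\big).
\]
It is the same for all points of a Galois orbit $Z$, and we also denote
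it by $V_D(Z)$.

\begin{prop}
\label{prop:orbit}
There is a Galois orbit $Z\subseteq W$, made of affine points, such that
\begin{equation}
\label{eq:orbit}
 \sum_{\alpha\in Z}u(\alpha)\gg D^\delta\,V_D(Z).
\end{equation}
\end{prop}

\begin{proof}
We apply Corollary \ref{cor:jensen} twice.  First, take for $R_j$ one of
$X_0^D,X_1^D,X_2^D$ with $|R_j(\uw_j)|=1$.  All the forms in $\Delta(R)$
have length at most $e^{O(Y)}$, so $\log|c|\le O(D^2Y)$.  By
\eqref{eq:c}, this gives
\[
 \sum_{j=1}^{D^2}\big(Y+Dh(\omega_j)\big)\ll D^2Y.
\]
Next, take for $R_j$ a small form with
$|R_j(\uw_j)|\ge e^{-u(\omega_j)}$, as in Proposition \ref{prop:u}(ii).
Now all the forms in $\Delta(R)$ are small.  Since $|c|\ge1$, Proposition
\ref{prop:det} and \eqref{eq:sizes} give
\[
 \sum_{j=1}^{D^2}u(\omega_j)\ge MU-O(D^2Y)\gg D^\delta D^2Y
 \gg D^\delta\sum_{j=1}^{D^2}\big(Y+Dh(\omega_j)\big).
\]
The list $(\omega_j)$ splits into complete Galois orbits, so one of them
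satisfies \eqref{eq:orbit}.  It contains a point with $u(\alpha)>0$.  That
point is affine, and so are its conjugates.
\end{proof}

We fix such an orbit $Z$.  Let $d$ be its cardinality, $h$ the height of
its points, and $V=V_D(Z)=d(Y+Dh)$.

\begin{lemma}
\label{lemma:translates}
The $2Td$ points $\tau^j\alpha$ with $0\le j<2T$ and $\alpha\in Z$ are
distinct and belong to $W$.
\end{lemma}

\begin{proof}
The sets $\tau^jZ$ are Galois orbits.  The sum of the first coordinates
of their points increases by $dr\neq0$ when $j$ increases by $1$.  So
these orbits are distinct, and thus disjoint.

Let $F$ be $\Phi^jP$ or $\Phi^jQ$ with $0\le j<2T$.  If $F$ does not
vanish on all of $Z$, it vanishes at no point of $Z$.  Lemma
\ref{lemma:liouville}, applied to the product of the values of $F$ on
$Z$, and Proposition \ref{prop:u}(i) then give
\[
 -Ddh\le-\sum_{\alpha\in Z}u(\alpha)+O(dY).
\]
This contradicts \eqref{eq:orbit} for large $D$.  So $P$ and $Q$ vanish
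on $\tau^jZ$.
\end{proof}

The key step is that one term dominates the sum in \eqref{eq:orbit}.

\begin{prop}
\label{prop:single}
If $\alpha^*$ is a point of $Z$ where $u$ is maximal, then
$u(\alpha^*)\gg D^\delta V$.
\end{prop}

\begin{proof}
Let $S\subseteq W$ be the Galois stable set of the $n=2Td$ points of
Lemma \ref{lemma:translates}.  By Lemma \ref{lemma:bezout}(i), we have
$n\le D^2$, and there are monomials $m_1,\dots,m_n$ of degree $2D$ such
that
\[
 \Theta=\det\big(m_k(p)\big)_{p\in S,\ 1\le k\le n}\neq0.
\]
Put $\theta=\log|\Theta|-2D\sum_{p\in S}\log\|p\|$.  By Lemma
\ref{lemma:liouville}, \eqref{eq:htau} and $DT\le Y$, we have
\begin{equation}
\label{eq:lower}
 \theta\ge-2D\sum_{p\in S}h(p)\ge-2Dn\big(h+O(T)\big)\ge-O(TV).
\end{equation}

To bound $\theta$ from above, consider the points
\[
 p_{i,\alpha}=\tau^{i-t(\alpha)}\alpha
 \qquad(T\le i<2T,\ \ \alpha\in Z,\ \ u(\alpha)>0).
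\]
Since $0<i-t(\alpha)<2T$, they are distinct points of $S$.  By
\eqref{eq:t}, they satisfy
\[
 |p_{i,\alpha}-\gamma_i|\le e^{-u(\alpha)+O(T)}
 \et\|p_{i,\alpha}\|\le e^{O(T)}.
\]
As $u(\alpha^*)\ge u(\alpha)$, we deduce that
$|p_{i,\alpha}-p_{i,\alpha^*}|\le e^{-u(\alpha)+O(T)}$.  For each pair
$(i,\alpha)$ with $\alpha\neq\alpha^*$, subtract the row of
$p_{i,\alpha^*}$ from the row of $p_{i,\alpha}$.  This does not change
$\Theta$.  By \eqref{eq:lip}, the entries of the new row have absolute
value at most $e^{-u(\alpha)+O(Y)}$, and there are $T$ such rows for each
$\alpha\neq\alpha^*$ with $u(\alpha)>0$.  The entries of an unchanged row
$p$ have absolute value at most $\|p\|^{2D}$.  Since all $\|p\|\ge1$ and
$\log n!\le nY\le 2TV$, we obtain
\begin{equation}
\label{eq:upper}
 \theta\le-T\sum_{\alpha\in Z\setminus\{\alpha^*\}}u(\alpha)+O(TV).
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} show that
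$\sum_{\alpha\neq\alpha^*}u(\alpha)\ll V$.  The result now follows from
\eqref{eq:orbit}.
\end{proof}

\begin{cor}
\label{cor:approx}
There is a constant $\kappa>0$ and, for each large $D$, an affine
algebraic point $\alpha_D$ such that
\[
 V_D(\alpha_D)\ll D^{1+\beta}\et
 |\alpha_D-\gamma_0|\le\exp\big(-\kappa D^\delta\,V_D(\alpha_D)\big).
\]
\end{cor}

\begin{proof}
Take $\alpha_D=\tau^{-t(\alpha^*)}\alpha^*$.  By \eqref{eq:htau} and
$DT\le Y$, we have $V_D(\alpha_D)\ll V$.  Proposition \ref{prop:single}
gives
\[
 V\ll D^{-\delta}u(\alpha^*)\le D^{-\delta}U=D^{2+\beta-\sigma}\le D^{1+\beta},
\]
which proves the first estimate.  The second follows from the same
proposition, because $|\alpha_D-\gamma_0|\le e^{-u(\alpha^*)+O(T)}$ and
$T\le V$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let $D$ be large, and put $\alpha=\alpha_D$, $\alpha'=\alpha_{D+1}$,
$V=V_D(\alpha)$ and $V'=V_D(\alpha')$.  Since $V'\le V_{D+1}(\alpha')$,
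Corollary \ref{cor:approx} gives $\max\{V,V'\}\ll DY$ and
\begin{equation}
\label{eq:close}
 |\alpha-\alpha'|\le2\exp\big(-\kappa D^\delta\min\{V,V'\}\big).
\end{equation}
On the other hand, expanding the product $VV'$ and using $Y\ge D$, we
find
\[
 d(\alpha)d(\alpha')\big(h(\alpha)+h(\alpha')+1\big)
 \le\frac{VV'}{DY}\ll\min\{V,V'\}.
\]
If $\alpha\neq\alpha'$, then \eqref{eq:liouville} yields
$\log|\alpha-\alpha'|\ge-O(\min\{V,V'\})$.  As $V,V'\ge1$, this is
incompatible with \eqref{eq:close} for large $D$.  So the sequence
$(\alpha_D)$ is eventually constant.  By Corollary \ref{cor:approx}, it
converges to $\gamma_0=(\xi,\eta)$.  Therefore $\xi$ and $\eta$ are
algebraic.

Finally, let $0\le i<4T$ and let $m$ be the least common denominator of
$r$ and $s$.  The number $m^{4DT}P_D(\gamma_i)$ is the value at the fixed
algebraic point $(\xi,\eta)$ of the polynomial
$m^{4DT}P_D(X_1+ir,s^iX_2)$, which has integer coefficients, degree at
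most $D$ and length at most $e^{O(Y)}$.  By Liouville's inequality, either
$P_D(\gamma_i)=0$ or $|P_D(\gamma_i)|\ge e^{-O(Y)}$.  Since $\nu>\beta$,
the second alternative contradicts \eqref{eq:hyp} when $D$ is large.
This proves Theorem \ref{thm:main}. \qed

\end{document}
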